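\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exam}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newenvironment{prf}{\noindent{\it Proof} \ }{\hfill$\Box$\medskip}
\newenvironment{prfn}[1]{\noindent{\it Proof of #1} \ }{\hfill$\Box$\medskip}
\newcommand{\p}{\partial}
\newcommand{\lm}{\lambda}
\newcommand{\gm}{\gamma}
\newcommand{\Om}{\Omega}
\newcommand{\ha}{\hat a}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\tpi}{\frac{1}{2\pi\mathrm i}}

\begin{document}
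\title{Infinite-dimensional Frobenius Manifolds of Arbitrary Genus and Their Submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We put a Frobenius structure on the moduli space of functions meromorphic on a compact Riemann surface of any genus, cut along any finite system of disjoint contours. Its principal hierarchy has a Lax form and contains Krichever's universal Whitham hierarchy of the same genus. We determine the tangent algebras and the semisimple points, and we show that holomorphic involutions cut out Frobenius submanifolds. The manifolds of Wu and Xu are of this kind, and we obtain them with a single nondegeneracy condition on the contour.
\end{abstract}

\section{Introduction}

Frobenius manifolds, due to Dubrovin \cite{Du}, express the WDVV equations in geometric terms. Each of them carries an integrable hierarchy of hydrodynamic type, its principal hierarchy \cite{Du,DZ}. We state the definition in a flat chart, in a form suited to infinite dimension.

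\begin{defn}
Let $M$ be a convex open subset of a complex locally convex space $V$. A Frobenius structure on $M$ consists of a constant symmetric bilinear form $\eta$ with zero kernel and a commutative associative product $\circ$ on $V$, depending holomorphically on $t\in M$, such that:
\begin{description}
\item[(F1)] the product has a constant unity $e$;
\item[(F2)] the tensors $c(X,Y,Z)=\eta(X\circ Y,Z)$ and $\p_Wc(X,Y,Z)$ are totally symmetric.
\end{description}
The structure is conformal of charge $d$ if in addition
\begin{description}
\item[(F3)] there is an affine vector field $E$ with $\Lie_E\circ=\circ$ and $\Lie_E\eta=(2-d)\eta$.
\end{description}
A point is semisimple if its algebra has no nonzero nilpotent element.
\end{defn}

Carlet, Dubrovin and Mertens \cite{CDM} found the first infinite-dimensional example. It consists of pairs of functions, one defined outside and one inside the unit circle, and it underlies the dispersionless 2D Toda hierarchy. Wu and Xu \cite{WX} built conformal Frobenius manifolds $\mathcal M_{m,n}$ from pairs of even functions; these underlie the dispersionless two-component BKP hierarchy. Further families appeared in \cite{WZ,MWZ1}, and a different construction was given by Raimondo \cite{Ra}.

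The most general result of this type known to us is due to Ma, Wu and Zuo \cite{MWZ2}. They allow several disjoint discs in the Riemann sphere, with one pole in each disc and a winding condition on each boundary, and they recover the Whitham hierarchy of genus zero. Even reductions are considered in \cite{Ma1}. All these manifolds of pairs of functions live on the sphere, whereas Krichever's universal Whitham hierarchy \cite{Kr} exists in every genus. Finding infinite-dimensional Frobenius structures for higher genus is proposed as a future direction in the recent paper \cite{Ma2}.

We solve this problem here. The genus, the number and topology of the contours, and the distribution of the poles are arbitrary, and there is no winding condition.

We call a function or differential \emph{sectionally meromorphic} with respect to a system of disjoint oriented analytic curves if it is meromorphic off the curves and extends holomorphically across them from each side. Its right and left continuations are written $f_R$ and $f_L$, and its jump is $[f]=f_R-f_L$. A \emph{configuration} consists of the following data.
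\begin{itemize}
\item A compact connected Riemann surface $C$ of genus $g\ge0$, and a finite union $\gm=\bigcup_j\gm_j$ of disjoint oriented simple closed analytic curves in $C$.
\item A function $\lm$, sectionally meromorphic with respect to $\gm$ and nonconstant on each component of $C\setminus\gm$. Its poles form a set $P=\{P_1,\dots,P_N\}$, $N\ge1$, and have orders $n_1,\dots,n_N$. We put
\[
a=\lm_R,\qquad \ha=\lm_L,\qquad \zeta=a-\ha,\qquad k_i=\lm^{1/n_i}\ \text{ near }P_i .
\]
The zeros of $d\lm$ off $\gm$ form a finite set $\Sigma$, and we write $K=\gm\cup\Sigma$.
\item A meromorphic differential $dp$ on $C$, holomorphic off $P$, with a pole of order at most $n_i+1$ at $P_i$. Thus near $P_i$
\begin{equation}\label{pexp}
p=\sum_{r=1}^{n_i}\kappa_{i,r}k_i^{r}+\rho_i\log\lm+\sum_{r\ge0}t_{i,r}k_i^{-r}.
\end{equation}
\item Disjoint oriented simple closed analytic curves $A_1,\dots,A_g$ that avoid $K\cup P$ and whose union $A$ does not disconnect $C$. We put $\pi_\mu=\oint_{A_\mu}dp$.
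\end{itemize}
Such curves $A_\mu$ always exist. Indeed, take a maximal non-disconnecting family that avoids $K\cup P$. If its complement had positive genus, we could add either a parallel copy of some $\gm_j$ or a curve in one of the pieces cut out by $\gm$.

We make two assumptions:
\begin{description}
\item[(N1)] $d\zeta$ has no zero on $\gm$;
\item[(N2)] $dp$ has no zero on $K$.
\end{description}
On $\Sigma$, condition (N2) is the usual one for Hurwitz spaces. The whole of (N2) is vacuous for $dz$ and $dz/z$ on the sphere and for $dz$ on a torus.

A \emph{deformation} is a holomorphic family of configurations in which $n_i$, $\kappa_{i,r}$, $\rho_i$ and $\pi_\mu$ are constant, and $a,\ha$ are jointly holomorphic near $\gm$. The exact position of $\gm$ is immaterial. Using (N1), we place it in each fibre so that $\zeta$ takes the same values on it as in the initial fibre. This identifies the spaces $\cO(\gm)$ of holomorphic germs along $\gm$ in all fibres.

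Normalize $p$ by $t_{1,0}=0$, continue it along fixed paths in $C\setminus(A\cup P)$, and consider
\begin{equation}\label{flat}
\tau=p|_\gm,\qquad t_{i,r},\qquad \alpha_\mu=\tpi\oint_{A_\mu}\lm\,dp,\qquad \beta_\mu=[p]\big|_{A_\mu},
\end{equation}
where $0\le r\le n_i$ and $(i,r)\ne(1,0),(1,n_1)$. The periods of $dp$ in $C\setminus(A\cup P)$ are constant. Hence the increments of these quantities from their initial values form a well-defined vector
\[
t\in V=\cO(\gm)\oplus\C^{\,2g+N-2+\sum n_i}.
\]

We call $dp$ \emph{homogeneous of degree $\nu$} in two cases: either $\nu=0$ and all $\kappa_{i,r}$ vanish; or $0<\nu\le1$, all $\rho_i$ and $\pi_\mu$ vanish, and $\kappa_{i,r}=0$ for $r\neq\nu n_i$.

\begin{thm}\label{main}
Take any configuration satisfying (N1) and (N2). Its small deformations are parametrized by $t$ ranging over a convex neighbourhood $M$ of $0$ in $V$, and $M$ is a Frobenius manifold with the following properties.
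\begin{itemize}
\item[(i)] The tangent algebra at each point is
\begin{equation}\label{alg}
\cA=\cO(\gm)\oplus\bigoplus_{y\in\Sigma}\cO_y/(d\lm/dp).
\end{equation}
The element $\xi_X\in\cA$ representing a vector $X$ is the derivative of $\lm$ along $X$, taken at fixed $\zeta$ on $\gm$ and at fixed $p$ near $\Sigma$.
\item[(ii)] If $U$ is a small neighbourhood of $K$, then
\begin{equation}\label{eta}
\eta(X,Y)=\tpi\oint_{\p U}\xi_X\xi_Y\frac{dp^2}{d\lm}.
\end{equation}
In the coordinates \eqref{flat} this is the constant form \eqref{const}. A potential is given by \eqref{pot}.
\item[(iii)] If $dp$ is homogeneous of degree $\nu$, then $M$ is conformal of charge $1-2\nu$.
\item[(iv)] A point is semisimple if and only if the zeros of $d\lm$ in $\Sigma$ are all simple. Every point of $M$ is the centre of a complex disc whose other points are semisimple.
\end{itemize}
\end{thm}

For empty $\gm$ these are Dubrovin's structures on Hurwitz spaces \cite[Lecture 5]{Du}. The spaces of \cite{CDM,WZ,MWZ1,MWZ2} correspond to $g=0$, with $dp=dz/z$ or $dp=dz$.

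\begin{thm}\label{hier}
The principal hierarchy of $M$ consists of commuting flows $\p/\p T^{Y,q}$, with $Y\in V$ and $q\ge0$, which have the Lax form
\begin{equation}\label{lax}
\frac{\p\lm}{\p T^{Y,q}}=\{\Om_q,\lm\},\qquad \{f_1,f_2\}=\p_pf_1\,\p_xf_2-\p_pf_2\,\p_xf_1 .
\end{equation}
Here $\Om_q$ is the solution of the scalar jump problem in Lemma~\ref{exist}. The linear span of these flows contains the universal Whitham hierarchy of genus $g$. Every pointed curve $(C,P)$, with arbitrary holomorphic local parameters $k_i^{-1}$, occurs in such a manifold $M$.
\end{thm}

\begin{thm}\label{sub}
Let $\sigma$ be a holomorphic involution of $C$ with
\[
\sigma(\gm)=\gm,\qquad \lm\circ\sigma=\lm,\qquad \sigma^*dp=-dp ,
\]
which preserves the span of the $A_\mu$ in $H_1(C,\C)$. Near $0$, the points of $M$ to which $\sigma$ deforms fill a linear subspace $M^\sigma$. It is a Frobenius submanifold, with the same unity and, in the conformal case, the same Euler field and charge. Its tangent algebra is the invariant subalgebra $\cA^\sigma$, and its semisimple points are dense.
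\end{thm}

For $C=\mathbb P^1$ and $\sigma(z)=-z$ this gives the Frobenius structure of the main theorem of \cite{WX}. Of their conditions (M2) and (M3), only $\zeta'\ne0$ remains (Corollary~\ref{corWX}).

Several ingredients come from earlier work. The description of tangent vectors by differentials, the residue formulas and the finite-dimensional coordinates follow \cite{Du,Kr}. The use of $p$, as a function of $\zeta$, for flat coordinates goes back to \cite{CDM}. Carlet and Hern\'andez Iglesias \cite{CH} showed for the 2D Toda manifold, under genericity assumptions, that the continuous canonical coordinates must be completed by critical values; part (i) of Theorem~\ref{main} extends this. Logarithmic flows in genus zero are treated in \cite{CM,MWZ2}. Cauchy kernels are used on Hurwitz spaces in \cite{Ma2} and are suggested there for the present problem. What makes the general case tractable is to work at fixed $\zeta$. The product then becomes multiplication of functions, and one lemma gives both the potential and the whole hierarchy.

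Theorems \ref{main}, \ref{hier} and \ref{sub} are proved in Sections 2, 3 and 4 respectively. Section 5 lists what is left open. The Appendix constructs the flat chart.

\section{Construction of Frobenius manifolds}

We give $\cO(\gm)$ its inductive limit topology. A map from a polydisc to $\cO(\gm)$ is holomorphic if, locally in the parameter, it is a jointly holomorphic function on a fixed neighbourhood of $\gm$. A map on an open subset of $V$ is holomorphic if its composition with every such finite-dimensional family is holomorphic. This is the calculus of \cite[\S\S7--8]{KM}. It lets us carry out every computation on a finite-dimensional deformation.

\subsection{Tangent vectors}

Let $\Gamma$ be a finite union of disjoint oriented simple closed analytic curves in $C\setminus(A\cup P)$. Let $\omega$ be a differential that is sectionally meromorphic with respect to $\Gamma\cup A$, with poles only in $P$. The residue theorem reads
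\begin{equation}\label{resthm}
\tpi\oint_{\Gamma\cup A}[\omega]+\sum_i\res_{P_i}\omega=0 .
\end{equation}
We need the following classical facts \cite{Fay,Ro}.

\begin{lem}\label{cousin}
Prescribe principal parts at $P$ and holomorphic jumps along $\Gamma\cup A$.
\begin{itemize}
\item[(a)] After a unique constant is added to the jump on each $A_\mu$, there is a function with these data. It is unique up to an additive constant.
\item[(b)] There is a differential with these data if and only if \eqref{resthm} holds. Its periods on the left sides of the $A_\mu$ can be prescribed, and they determine it.
\end{itemize}
The normalized solutions are linear in the data and depend holomorphically on parameters.
\end{lem}
\begin{prf}
By Serre duality, the obstruction in (a) is a linear functional on the holomorphic differentials, and the obstruction in (b) is the left side of \eqref{resthm}. A constant jump on $A_\mu$ contributes a multiple of the $A_\mu$-period. These periods form a basis of the dual of the space of holomorphic differentials, which gives existence and uniqueness. The solutions are obtained by integrating the data against the Cauchy kernel, the differential of the third kind with zero $A$-periods. This kernel depends holomorphically on the curve.
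\end{prf}

Closeness of configurations refers to the marked pointed curve, to $dp$, to $\lm$ away from $\gm$, and to the $C^1$ distance between the parametrized contours.

\begin{prop}\label{chart}
Give $V$ the $C^1(\gm)$ norm on its first summand and any norm on its second. There is a ball $M\subset V$ about $0$ such that each $t\in M$ is the coordinate vector of a unique configuration close to the initial one, with the same constants $n_i,\kappa_{i,r},\rho_i,\pi_\mu$. This configuration satisfies (N1) and (N2). Germs of deformations of it correspond to germs of holomorphic maps into $M$.
\end{prop}

The proof is in the Appendix. It uses only Lemma~\ref{cousin} and the injectivity of the map $\Pi$ defined below.

For a tangent vector $X$ put
\begin{equation}\label{Phi}
\Phi_X=\p_X\lm\,dp-\p_Xp\,d\lm ,
\end{equation}
where the derivatives are taken in any local holomorphic trivialization of the family. A change of trivialization adds $v(\lm)dp-v(p)d\lm=0$ for some vector field $v$, so $\Phi_X$ is well defined. We write $\p_X^\lm$ and $\p_X^\zeta$ for derivatives at fixed $\lm$ and at fixed $\zeta$. Thus $\Phi_X=-\p_X^\lm p\;d\lm$.

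Let $\cT$ be the space of differentials $\Phi$, sectionally meromorphic with respect to $\gm\cup A$ and with poles only in $P$, such that
\begin{itemize}
\item $\Phi/d\lm$ is bounded near each $P_i$ and vanishes at $P_1$;
\item $[\Phi]/d\lm$ is constant on each $A_\mu$.
\end{itemize}
Define $\Pi:\cT\to V$ by its components:
\begin{equation}\label{Pi}
\begin{aligned}
\tau(\Phi)&=-\frac{[\Phi]}{d\zeta}\ \text{ on }\gm, & -\frac{\Phi}{d\lm}&=\sum_{r\ge0}t_{i,r}(\Phi)k_i^{-r}\ \text{ near }P_i,\\
\alpha_\mu(\Phi)&=\tpi\oint_{A_\mu}\Phi, & \beta_\mu(\Phi)&=-\frac{[\Phi]}{d\lm}\ \text{ on }A_\mu .
\end{aligned}
\end{equation}
The two sides of $A_\mu$ give the same period. By \eqref{resthm}, the omitted coefficient $t_{1,n_1}(\Phi)$ is determined by
\begin{equation}\label{omit}
\sum_in_i\,t_{i,n_i}(\Phi)=\tpi\oint_\gm\tau(\Phi)\,d\zeta .
\end{equation}

\begin{lem}\label{tangent}
The map $\Pi$ is bijective. For every $X\in V$ we have $\Phi_X\in\cT$ and $\Pi(\Phi_X)=X$.
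\end{lem}
\begin{prf}
Suppose $\Pi(\Phi)=0$. Then $\Phi$ has no jumps and, by \eqref{omit}, no poles. Its $A$-periods vanish, so $\Phi=0$. Surjectivity follows from Lemma~\ref{cousin}(b), with the residue at $P_1$ chosen according to \eqref{omit}.

Since $\kappa_{i,r},\rho_i,\pi_\mu$ are constant, $\p^\lm_Xp$ is single-valued off $A$. It equals $\sum_r\p_Xt_{i,r}\,k_i^{-r}$ near $P_i$, and it has jump $\p_X\beta_\mu$ on $A_\mu$. Integration by parts gives $\p_X\alpha_\mu=\alpha_\mu(\Phi_X)$. Near $\gm$ we have $\p^\zeta_Xa=\p^\zeta_X\ha$, so \eqref{Phi} gives $[\Phi_X]=-\p_X^\zeta p\;d\zeta$.
\end{prf}

\subsection{Frobenius algebra}

Let $U$ be a union of thin annuli about the $\gm_j$ and small discs about the points of $\Sigma$, with analytic boundary. We choose it so that $\overline U$ avoids $A\cup P$, $dp\neq0$ on $\overline U$, $d\zeta\ne0$ on the annuli, and $d\lm\ne0$ on $\overline U\setminus K$. We shrink $U$ whenever the germs under consideration require it.

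Any sectionally holomorphic differential $\Phi$ near $K$ can be written as
\begin{equation}\label{dec}
\Phi=\xi\,dp+h\,d\lm,\qquad \xi,h\ \text{holomorphic near $K$, without jumps.}
\end{equation}
Near $\gm$ the decomposition is unique:
\begin{equation}\label{xih}
h=\frac{[\Phi]}{d\zeta},\qquad \xi=\frac{\Phi_L\,da-\Phi_R\,d\ha}{d\zeta\,dp}.
\end{equation}
Near $y\in\Sigma$ we may take $h=0$, and $\xi$ is unique modulo $d\lm/dp$. We call the class of $\xi$ in $\cA$ the \emph{symbol} of $\Phi$. By \eqref{Phi}, the symbol of $\Phi_X$ is the element $\xi_X$ described in Theorem~\ref{main}(i).

\begin{lem}\label{symbol}
The symbol map $\cT\to\cA$ is bijective.
\end{lem}
\begin{prf}
If the symbol of $\Phi$ vanishes, then $\Phi/d\lm$ is holomorphic near $K$ and has no jump on $\gm$. It has no poles, it has constant jumps on $A$, and it vanishes at $P_1$. So it is zero by Lemma~\ref{cousin}(a).

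Conversely, let $\xi$ be holomorphic near $\overline U$. Apply Lemma~\ref{cousin}(a) with $\Gamma=\p U$. It gives a function $h$ without poles, with constant jumps on $A$ and $h(P_1)=0$, such that
\[
h_{\rm outside}-h_{\rm inside}=\xi\,dp/d\lm\quad\text{on }\p U .
\]
The differential equal to $h\,d\lm$ outside $U$ and to $\xi\,dp+h\,d\lm$ inside $U$ has no jump on $\p U$. It belongs to $\cT$ and has symbol $\xi$.
\end{prf}

We define the product by
\[
\xi_{X\circ Y}=\xi_X\xi_Y .
\]
It is commutative and associative.

It is also holomorphic in $t$, even where critical points collide or cross $\gm$. To see this, take a finite-dimensional deformation. The set $U$ continues to contain $K$ in all nearby fibres. Formula \eqref{xih} on the annuli and $\Phi_X/dp$ on the discs give a representative of $\xi_X$ on all of $U$, holomorphic in the parameters. The construction in Lemma~\ref{symbol}, applied to $\xi_X\xi_Y$ with this $U$, gives $\Phi_{X\circ Y}$ in every nearby fibre.

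The differential $dp-\kappa_{1,n_1}d\lm$ lies in $\cT$ and has symbol $1$. By \eqref{pexp}, its components \eqref{Pi} depend only on the constants $\kappa_{i,r},\rho_i,\pi_\mu$. So the unity $e$ is a constant vector, which is (F1).

\subsection{A flat metric}

The integral $\tpi\oint_{\p U}\xi\,dp^2/d\lm$ depends only on the class of $\xi$ in $\cA$. Hence \eqref{eta} defines a symmetric form, and the tensor
\begin{equation}\label{c}
c(X,Y,Z)=\tpi\oint_{\p U}\xi_X\xi_Y\xi_Z\frac{dp^2}{d\lm}
\end{equation}
is totally symmetric.

\begin{prop}\label{metric}
With the convention $t_{1,0}=0$, we have
\begin{equation}\label{const}
\begin{aligned}
\eta(X,Y)={}&-\tpi\oint_\gm\tau(X)\tau(Y)\,d\zeta+\sum_{i=1}^Nn_i\sum_{r=0}^{n_i}t_{i,r}(X)\,t_{i,n_i-r}(Y)\\
&+\sum_{\mu=1}^g\big(\alpha_\mu(X)\beta_\mu(Y)+\beta_\mu(X)\alpha_\mu(Y)\big).
\end{aligned}
\end{equation}
In particular $\eta$ is constant and has zero kernel.
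\end{prop}
\begin{prf}
By \eqref{dec}, on $U$ we have
\[
\xi_X\xi_Y\frac{dp^2}{d\lm}=\frac{\Phi_X\Phi_Y}{d\lm}-h_X\Phi_Y-h_Y\Phi_X+h_Xh_Y\,d\lm .
\]
The last three terms are holomorphic in $U\setminus\gm$, and their total jump is $-h_Xh_Y\,d\zeta$. Since $h_X=-\tau(X)$ on $\gm$, they contribute the first term of \eqref{const}.

Put $f_X=-\Phi_X/d\lm$. The residue theorem on $C\setminus U$ gives
\begin{equation}\label{outer}
\tpi\oint_{\p U}f_Xf_Y\,d\lm=-\sum_i\res_{P_i}f_Xf_Y\,d\lm-\tpi\oint_A[f_Xf_Y]\,d\lm .
\end{equation}
Near $P_i$ we have $d\lm=n_ik_i^{n_i-1}dk_i$, so the residues give the second term of \eqref{const}. On $A_\mu$ we have $[f_X]=\beta_\mu(X)$, $\oint f_X\,d\lm=-2\pi\mathrm i\,\alpha_\mu(X)$ and $\oint d\lm=0$. This gives the third term.

The kernel is zero because $\cO(\gm)$ is dense in the continuous functions on $\gm$ and $d\zeta\neq0$ there.
\end{prf}

\subsection{The potential and the Euler vector field}

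Let $D$ run over the components of $C\setminus(A\cup\gm\cup P)$. We consider functions that are holomorphic and multivalued on each $D$, extend across its boundary curves, and depend holomorphically on $t$. Near each boundary curve and each puncture of $D$ we use the determination obtained along a fixed path from a base point of $D$. Jumps are then functions on the universal cover of the curve.

Define repeated primitives by
\[
I^{q+1}\lm^{-s}=\frac{\lm^{q+1-s}}{(1-s)\cdots(q+1-s)}\quad(0\le s<1),\qquad
I^{q+1}\lm^{-1}=\frac{\lm^q}{q!}\Big(\log\lm-\sum_{l=1}^q\frac1l\Big).
\]

\begin{defn}\label{chain}
A chain is a sequence $\Om_0,\Om_1,\dots$ of such functions with the following properties. The numbers $m,b_{i,r},b_\mu$ are independent of $t$ and $q$.
\begin{itemize}
\item[(a)] Along any loop in $D$, the function $\Om_q$ increases by $m\lm^q/q!$, where $m$ depends only on the loop.
\item[(b)] Near $P_i$,
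\[
\Om_q=-\sum_{r=0}^{n_i}b_{i,r}I^{q+1}\lm^{-r/n_i}+u_{i,q}
\]
with $u_{i,q}$ holomorphic. Moreover $b_{1,0}=0$ and $u_{1,q}(P_1)=0$.
\item[(c)] On $\gm$, $[\Om_q]=J_q(\zeta,\ha)$. Here $J_q(\zeta,w)$ is a polynomial in $w$ whose coefficients are holomorphic on the universal cover of $\gm$ and independent of $t$, and $\p_wJ_q=J_{q-1}$.
\item[(d)] On $A_\mu$, the function $[\Om_q]+b_\mu\lm^{q+1}/(q+1)!$ is constant along the curve.
\end{itemize}
We put $\Om_{-1}=0$ and $J_{-1}=0$.
\end{defn}

\begin{lem}\label{exist}
For every $Y\in V$ there is a chain with $d\Om_0=\Phi_Y$. It can be chosen linear and holomorphic in $Y$.
\end{lem}
\begin{prf}
The surface $C\setminus A$ is planar, so each $\gm_j$ separates it. Apply the residue theorem to one side of $\gm_j$ and use \eqref{Pi} and \eqref{omit}. It follows that the periods $m_R,m_L$ of $\Phi_Y$ along the two sides of $\gm_j$ do not depend on $t$. Hence no period of $\Phi_Y$ in any $D$ depends on $t$.

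On the universal cover of each $\gm_j$, let $G$ be the primitive of $-\tau(Y)d\zeta$ vanishing at a fixed point. It increases by $m_R-m_L$ per turn. Fix also a holomorphic function $H$ there that increases by $1$ per turn.

Let $\Om_0$ be a primitive of $\Phi_Y$ on each $D$. The domains $D$ and the curves $\gm_j$ are the vertices and edges of a tree. So there is a unique choice of integration constants for which $[\Om_0]=G$ on every $\gm_j$ and $u_{1,0}(P_1)=0$. Put
\[
b_{i,r}=t_{i,r}(\Phi_Y),\qquad b_\mu=\beta_\mu(Y),\qquad
J_q=G\,\frac{(w+\zeta)^q}{q!}+m_LH\,\frac{(w+\zeta)^q-w^q}{q!}.
\]
Then $\p_wJ_q=J_{q-1}$, and $\Om_0$ satisfies (a)--(d).

For $q\ge1$ we look for
\[
\Om_q=\frac{\lm^q}{q!}\Om_0+R_q
\]
with $R_q$ single-valued on each $D$. Then (a) holds. Condition (b) prescribes a meromorphic principal part for $R_q$, because the logarithms cancel. Condition (c) becomes
\[
[R_q]=\frac{a^q-\ha^q}{q!}\,(m_LH-\Om_{0,L}),
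\]
which is single-valued on $\gm_j$. On $A_\mu$ we have $[\Om_0]=-b_\mu\lm+\mathrm{const}$, so (d) prescribes $[R_q]$ as a polynomial in $\lm$, up to a constant. Lemma~\ref{cousin}(a) and the condition $u_{1,q}(P_1)=0$ now determine $R_q$. Every step is linear and holomorphic in $Y$.
\end{prf}

The next lemma is the main computation of the paper.

\begin{lem}\label{key}
For any chain, the differentials $\Psi_q=d\Om_q-\Om_{q-1}\,d\lm$ belong to $\cT$. The vector fields $Y_q=\Pi(\Psi_q)$ satisfy
\begin{gather}
\Phi_{X\circ Y_q}=-\p_X^\lm\Om_q\;d\lm,\label{k1}\\
\p_XY_0=0,\qquad \p_XY_{q+1}=X\circ Y_q .\label{k2}
\end{gather}
\end{lem}
\begin{prf}
By (a), $\Psi_q$ is single-valued on each $D$. For $q\geq1$, condition (b) gives $\Psi_q=du_{i,q}-u_{i,q-1}d\lm$ near $P_i$, and (d) shows that $[\Psi_q]/d\lm$ is constant on $A_\mu$. So $\Psi_q\in\cT$. Likewise $\Psi_0\in\cT$. Its components are $-dJ_0/d\zeta$, the numbers $b_{i,r}$ and $b_\mu$, and the constant periods in (a), so $Y_0$ is constant.

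\emph{Proof of \eqref{k1}.} Put
\[
\Xi=-\p_X^\lm\Om_q\;d\lm=\p_X\lm\,d\Om_q-\p_X\Om_q\,d\lm .
\]
The second expression, valid in any trivialization, shows that $\Xi$ is holomorphic off $P$ and extends across $\gm$ from each side. The first expression and (a), (b), (d) show that $\Xi\in\cT$. By Lemma~\ref{symbol} it is enough to compute the symbol of $\Xi$.

Near $y\in\Sigma$, use the trivialization by $p$. Then $\Xi\equiv\xi_X\Psi_q$ modulo holomorphic multiples of $d\lm$. Near $\gm$, use the trivialization by $\zeta$:
\begin{equation}\label{Xi}
\Xi=\xi_X\,d\Om_q-\p_X^\zeta\Om_q\,d\lm=\xi_X\Psi_q-\big(\p^\zeta_X\Om_q-\xi_X\Om_{q-1}\big)d\lm .
\end{equation}
By (c), $[\p^\zeta_X\Om_q]=\xi_XJ_{q-1}$, so the last bracket has no jump. In both cases the symbol of $\Xi$ is $\xi_X\xi_{Y_q}$.

\emph{Proof of \eqref{k2}.} We show that $\p_X\Pi(\Psi_{q+1})=\Pi(\Xi)$, one component at a time.

Near $P_i$ we have $-\Psi_{q+1}/d\lm=u_{i,q}+O(k_i^{-n_i-1})$, while $-\Xi/d\lm=\p_X^\lm u_{i,q}$. This settles the components $t_{i,r}$.

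On $A_\mu$, the number $\beta_\mu(\Psi_{q+1})$ is the constant in (d) for $\Om_q$. Its derivative is $[\p_X^\lm\Om_q]=\beta_\mu(\Xi)$. Since $\p_X^\lm\Om_{q+1}$ is single-valued, we also have
\[
\p_X\oint_{A_\mu}\Psi_{q+1}=\oint_{A_\mu}\big(d\,\p_X^\lm\Om_{q+1}+\Xi\big)=\oint_{A_\mu}\Xi .
\]

On $\gm$ we use the identities
\[
[f\,d\lm]=f_R\,d\zeta+[f]\,d\ha,\qquad d[\Om_q]=\p_\zeta J_q\,d\zeta+J_{q-1}\,d\ha ,
\]
where $\p_\zeta$ is taken at fixed $w$. Applied to $\Psi_{q+1}$ and to the middle expression in \eqref{Xi}, they give
\[
\tau(\Psi_{q+1})=\Om_{q,R}-\p_\zeta J_{q+1},\qquad
\tau(\Xi)=\p_X^\zeta\Om_{q,R}-\xi_X\,\p_\zeta J_q .
\]
Since $\p_X^\zeta\ha=\xi_X$, the second function is the derivative of the first.
\end{prf}

For the chains of Lemma~\ref{exist} we write $Y_q=\Theta_q(t)Y$. The operators $\Theta_q$ are linear, and $\Theta_0$ is the identity. Put $e_q=\Theta_qe$. The following expression is Dubrovin's formula for the potential \cite{Du}, written without coordinates.

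\begin{prop}\label{potential}
The function
\begin{equation}\label{pot}
\cF=\tfrac12\big(\eta(\Theta_1e_1,e_1)-\eta(e_1,e_2)-\eta(e,e_3)\big)
\end{equation}
satisfies $\p_X\p_Y\p_Z\cF=c(X,Y,Z)$ for constant $X,Y,Z$. Hence (F2) holds.
\end{prop}
\begin{prf}
By \eqref{k2} we have $(\p_X\Theta_1)Y=X\circ Y$, $\p_Xe_1=X$ and $\p_Xe_{q+1}=X\circ e_q$. Using the symmetry of $c$, we find
\begin{align*}
\p_X\cF&=\tfrac12\eta(\Theta_1X,e_1)+\tfrac12\eta(\Theta_1e_1,X)-\eta(X,e_2),\\
\p_Y\p_X\cF&=\tfrac12\eta(\Theta_1X,Y)+\tfrac12\eta(\Theta_1Y,X).
\end{align*}
One more derivative gives $c(X,Y,Z)$.
\end{prf}

\begin{prop}\label{euler}
If $dp$ is homogeneous of degree $\nu$, then (F3) holds with $d=1-2\nu$.
\end{prop}
\begin{prf}
The scaling $(\lm,dp)\mapsto(e^s\lm,e^{\nu s}dp)$ preserves $\kappa_{i,r},\rho_i,\pi_\mu$, so it is a deformation. Its velocity $E$ has
\[
\Phi_E=\lm\,dp-(\nu p+\rho_1)\,d\lm .
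\]
By \eqref{Pi}, $E$ is affine in $t$, with linear part
\[
\tau\mapsto\nu\tau-\zeta\frac{d\tau}{d\zeta},\quad
t_{i,r}\mapsto\Big(\nu+\frac r{n_i}\Big)t_{i,r},\quad
\alpha_\mu\mapsto(1+\nu)\alpha_\mu,\quad \beta_\mu\mapsto\nu\beta_\mu .
\]

Now apply the scaling, for small $s$, to a finite-dimensional deformation. The contour $\gm$ moves slightly inside $U$, which does not affect \eqref{xih} or the integrals over $\p U$. Each $\xi_X$ is multiplied by $e^s$, and $dp^2/d\lm$ is multiplied by $e^{(2\nu-1)s}$. So \eqref{eta} and \eqref{c} give $\Lie_E\eta=(1+2\nu)\eta$ and $\Lie_Ec=(2+2\nu)c$. Together these imply $\Lie_E\circ=\circ$.
\end{prf}

\subsection{Semisimplicity}

The algebra $\cO(\gm)$ has no nonzero nilpotents. The summand of \eqref{alg} at a zero of $d\lm$ of order $l$ is $\C[z]/(z^l)$. So a point is semisimple exactly when all zeros in $\Sigma$ are simple.

At such a point, the functions $\lm(y)$ for $y\in\Sigma$ and $a(y)$ for $y\in\gm$ serve as canonical coordinates. Their differentials $X\mapsto\xi_X(y)$ are multiplicative, and they separate tangent vectors.

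\begin{lem}\label{dense}
Suppose that $d\xi_X\ne0$ at every multiple zero of $d\lm$ in $\Sigma$ and at every multiple zero of $da$ or $d\ha$ on $\gm$. Then $t+sX$ is semisimple for all small $s\neq0$.
\end{lem}
\begin{prf}
Near one of these zeros $z_0$, use the coordinate $z=p$ if it lies in $\Sigma$ and $z=\zeta$ if it lies on $\gm$. Let $f(z,s)$ be the $z$-derivative of the relevant branch of $\lm$. Then $\p_sf(z_0,0)=\p_z\xi_X(z_0)\ne0$.

So the zero set of $f$ is locally the graph of a function $s(z)$. This function is nonconstant because $f(\cdot,0)\not\equiv0$. Hence $s'(z)\neq0$ for $z\ne z_0$ near $z_0$, and the zeros of $f(\cdot,s)$ are simple for small $s\ne0$. Simple zeros stay simple, and no other zeros appear.
\end{prf}

\begin{prfn}{Theorem~\ref{main}}
Combine Proposition~\ref{chart}, Lemmas~\ref{tangent} and~\ref{symbol}, and Propositions~\ref{metric}, \ref{potential} and~\ref{euler}. For the last assertion of (iv), apply Lemma~\ref{dense} to the vector whose symbol is $\zeta$ on $\gm$ and $p-p(y)$ at each $y\in\Sigma$.
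\end{prfn}

\section{The principal hierarchy}

For $Y\in V$ put $\theta_{Y,q}=\eta(e,Y_{q+1})$. By \eqref{k2}, $\p_X\theta_{Y,q}=\eta(X,Y_q)$. So these densities satisfy the defining relations of the principal hierarchy:
\[
\p_X\theta_{Y,0}=\eta(X,Y),\qquad \p_X\p_Z\theta_{Y,q+1}=\p_{X\circ Z}\theta_{Y,q}.
\]
The corresponding flows on maps $x\mapsto t(x)\in M$ are
\begin{equation}\label{flows}
\frac{\p t}{\p T^{Y,q}}=\p_xY_{q+1}=Y_q\circ t_x .
\end{equation}

Let $(Z_q)$ be any solution of the recursion \eqref{k2}. Induction on $q$ gives $Z_q=\sum_{l\le q}\Theta_{q-l}Y^{(l)}$ with constant vectors $Y^{(l)}$. Therefore the linear span of the flows does not depend on the normalization of the densities, and it contains the flows of every chain.

By the universal Whitham hierarchy \cite{Kr} we mean its complexified form, given by the equations
\begin{equation}\label{whit}
\p_Tp=\p_x\Om\quad\text{at fixed }k_i .
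\end{equation}
Here $\Om$ is an Abelian integral on $C$ without constant term at $P_1$, of one of three kinds:
\begin{itemize}
\item $d\Om$ is holomorphic, with constant $A$-periods;
\item $\Om=k_i^s+O(1)$ at its only pole $P_i$, where $s\ge1$, and $d\Om$ has zero $A$-periods;
\item $d\Om$ has simple poles at $P_1$ and $P_i$ with constant residues, and zero $A$-periods.
\end{itemize}
The standard choice of $p$ is the integral of the second kind with $i=s=1$.

\begin{prfn}{Theorem~\ref{hier}}
Apply \eqref{k1} with $X=t_x$. It shows that \eqref{flows} is equivalent to $\p_Tp=\p_x\Om_q$ at fixed $\lm$. Passing to derivatives at fixed $p$ gives \eqref{lax}.

For two flows, \eqref{k2} gives
\[
\p_{T^{Z,r}}\p_{T^{Y,q}}\,t=\p_x(Y_q\circ Z_r\circ t_x).
\]
This is symmetric in the two flows, so they commute.

Now let $\Om$ be as in \eqref{whit}. If it is of the first or third kind, then $d\Om$ belongs to $\cT$ and has constant components. So $\Om=\Om_0$ for some $Y$, up to a constant independent of $t$.

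For the second kind, fix $i$ and $1\le r\le n_i$. For $q\ge0$, let $\Om_q$ be the normalized integral with principal part $I^{q+1}\lm^{-(n_i-r)/n_i}$ at $P_i$. This principal part is a nonzero multiple of $k_i^{n_iq+r}$, so every exponent $s\geq1$ occurs. Unless $(i,r)=(1,n_1)$, these integrals form a chain with $m=0$, $J_q=0$ and $b_\mu=0$.

If $(i,r)=(1,n_1)$, subtract $\lm^{q+1}/(q+1)!$ from $\Om_q$. This does not change the flow, and it produces a chain with
\[
J_q=\frac{w^{q+1}-(w+\zeta)^{q+1}}{(q+1)!}.
\]
Thus all the flows \eqref{whit} lie in the span of \eqref{flows}.

Finally, let $(C,P,k_i)$ and the $A$-cycles be given, take the standard $p$, and choose any orders $n_i\geq 1$. By the Riemann--Roch theorem there is a meromorphic function $f$ on $C$ whose only pole is $P_1$, of order greater than $n_1$, such that $df\ne0$ at the zeros of $dp$. Let $\gm$ consist of small circles about the $P_i$. Set $\lm=k_i^{n_i}$ inside them and $\lm=f$ outside.

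The jump $\zeta$ extends to a function with a pole at each $P_i$, so (N1) holds for small radii. For small radii $dp$ has no zero on $\gm$ and $d\lm$ has none inside, so (N2) holds by the choice of $f$. After a small displacement of the $A_\mu$ off $\Sigma$, this is a configuration.
\end{prfn}

\section{Frobenius submanifolds}

We use the familiar principle that the fixed locus of an automorphism of a Frobenius manifold is again a Frobenius manifold.

\begin{prfn}{Theorem~\ref{sub}}
Replace $dp$ by $-dp$ in the configuration with coordinates $t$, and relabel its points and curves by $\sigma$. For $t=0$ the result is isomorphic, through $\sigma$, to the initial configuration.

The principal parts of $p$ remain constant under this operation. So do the periods over $\sigma(A_\mu)$, because $\sigma(A_\mu)$ is homologous in $C\setminus P$ to a fixed linear combination of the $A$-cycles and small loops about $P$. The contour stays in place, since $\zeta\circ\sigma=\pm\zeta$ on each component of $\gm$.

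By Proposition~\ref{chart} we obtain a holomorphic involution $\iota$ of a neighbourhood of $0$ in $M$. Its fixed points are the configurations to which $\sigma$ deforms.

The symbols, the integral \eqref{eta} and the scaling do not depend on the sign of $dp$, on the labelling, or on the orientation of $\gm$. So $\iota$ preserves $\circ$, $\eta$, $e$ and $E$. At a fixed point, $d\iota$ acts on $\cA$ as $\sigma^*$.

The tensor $\eta(d^2\iota(X,Y),d\iota(Z))$ is symmetric in $X,Y$. It is skew in $Y,Z$ because $\iota$ is an isometry. Hence it vanishes, and $\iota$ is linear. Its two eigenspaces are orthogonal, so $\eta$ has zero kernel on the fixed subspace. At fixed points this subspace is the subalgebra $\cA^\sigma$, and it contains $e$ and $E$. The axioms (F1)--(F3) therefore restrict to it.

It remains to find semisimple points. At a point of $\gm$ fixed by $\sigma$, the two sides are interchanged. There $da=-d\ha=d\zeta/2\ne0$, so such a point is not a zero of $da$ or $d\ha$. By interpolation and averaging we can choose $\xi_X\in\cA^\sigma$ that satisfies the hypothesis of Lemma~\ref{dense} at all zeros not fixed by $\sigma$.

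At a multiple zero $y\in\Sigma$ fixed by $\sigma$, normalize $p(y)=0$. Then $\lm=\Lambda(p^2)$ with $\Lambda'(0)=0$, and we take $\xi_X=p^2$. The proof of Lemma~\ref{dense}, in the variable $z=p^2$, shows that for small $s\ne0$ the nearby zeros of $\Lambda'$ are simple and different from $0$. So $d\lm=2p\Lambda'(p^2)\,dp$ has only simple zeros there. Thus $t+sX\in M^\sigma$ is semisimple for small $s\neq0$.
\end{prfn}

We now compare with \cite{WX}. Consider pairs of even functions
\begin{equation}\label{pairs}
a(z)=z^{2m}+\sum_{i\le m}v_iz^{2i-2},\qquad \ha(z)=\sum_{j\ge-n}\hat v_jz^{2j},\qquad \hat v_{-n}\ne0,
\end{equation}
holomorphic near $1\le|z|<\infty$ and $0<|z|\le1$ respectively. Put $l=a_++\ha_-$, where the subscripts denote the nonnegative and negative parts of a Laurent series.

The manifold $\mathcal M_{m,n}$ of \cite{WX} is defined by the following conditions. The three functions $\zeta'$, $l'$ and $a\ha'-a'\ha$ have no zeros on the unit circle. Moreover $\zeta$ has winding number $2$, and $\zeta^{1/2}$ maps the circle bijectively onto a simple curve.

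\begin{cor}\label{corWX}
The Frobenius structure of $\mathcal M_{m,n}$, of charge $1-1/m$, extends to the set of all pairs \eqref{pairs} with $\zeta'\neq0$ on the unit circle. Its semisimple points are dense in this set.
\end{cor}
\begin{prf}
Take $C=\mathbb P^1$, $P_1=\infty$, $P_2=0$, $p=z$ and $\sigma(z)=-z$, and let $\gm$ be the counterclockwise unit circle. Then (N2) is vacuous, $\nu=1/(2m)$, and $\Phi_X=\p_X\lm\,dz$.

The deformations preserving $\sigma$ are exactly the holomorphic families of pairs \eqref{pairs}, and the tangent spaces agree. The axioms are identities along finite-dimensional families. The proof of Lemma~\ref{dense} uses only the velocity of a curve. So Theorem~\ref{sub} gives a Frobenius structure on the whole set, with dense semisimple points. We check that it agrees with the structure of \cite{WX}.

Our unity and Euler field act by $\p_e\lm=1$ and $\p_E\lm=\lm-z\lm'/(2m)$, as theirs do. The proof of Proposition~\ref{metric} gives
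\[
\eta(X,Y)=-\tpi\oint_\gm\frac{\p_X\zeta\,\p_Y\zeta}{\zeta'}dz-(\res_\infty+\res_0)\frac{\p_X\lm\,\p_Y\lm}{\lm'}dz .
\]
Replacing $\lm$ by $l$ changes the last integrand by $O(z^{-3})$ at $\infty$ and by $O(z)$ at $0$. So this is the metric of \cite[\S2.1]{WX}.

Let $q\notin K\cup P$, and let $W$ be the vector with $\eta(W,X)=\p_X\lm(q)$ for all $X$. The product $\cdot$ defined in \cite[\S2.2]{WX} satisfies
\[
\p_{X\cdot W}\lm(z)=\frac{q\lm'(q)\,\p_X\lm(z)-z\lm'(z)\,\p_X\lm(q)}{q^2-z^2}.
\]
By \eqref{dec}, this gives $\xi_{X\cdot W}=\xi_X\,q\lm'(q)/(q^2-z^2)$. Taking $X=e$ shows that the second factor is $\xi_W$. Hence $X\cdot W=X\circ W$.

Both products are invariant for $\eta$, so $\p_{X\cdot Y}\lm(q)=\p_{X\circ Y}\lm(q)$ for all such $q$. Therefore the two products coincide.
\end{prf}

\begin{rem}\rm
By \eqref{xih}, $\xi_E=(\ha\,da-a\,d\ha)/d\zeta$ on $\gm$. So the condition $a\ha'-a'\ha\neq0$ concerns the invertibility of $E$, which the Frobenius structure itself does not require.

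The argument in \cite[\S2.4]{WX} that there are no nilpotents sees only the summand $\cO(\gm)$ of \eqref{alg}. Nilpotents do occur at special points. For example, take
\[
a=z^4-12z^2-64z^{-2},\qquad \ha=a-z^2 .
\]
Then $\zeta=z^2$, $l=a$, $a'=4z^{-3}(z^2-4)^2(z^2+2)$ and $a\ha'-a'\ha=2z(z^4+128z^{-2})$. So this pair lies in $\mathcal M_{2,1}$. Its algebra has a summand $\C[\epsilon]/(\epsilon^2)$, coming from $z=\pm2$. The generic semisimplicity asserted in \cite{WX} holds by Corollary~\ref{corWX}.
\end{rem}

\begin{exam}\rm
Theorem~\ref{sub} also applies to the following cases.
\begin{itemize}
\item Even functions on the sphere, with any symmetric system of poles and contours.
\item Pairs with $\ha(z)=a(1/z)$, where $\gm$ is the unit circle, $dp=dz/z$ and $\sigma(z)=1/z$. Here the charge is $1$.
\item Hyperelliptic curves of any genus, with $\gm$ and $\lm$ invariant and $dp$ odd. Here $\sigma$ acts on homology as $-1$, so every choice of $A$-cycles is allowed.
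\end{itemize}
\end{exam}

\section{Conclusion and outlook}

We have constructed infinite-dimensional Frobenius manifolds in every genus, together with their flat coordinates, potentials, tangent algebras and principal hierarchies. The tensors \eqref{eta} and \eqref{c} are intrinsic, so the structures on overlapping charts agree. We have not studied the global topology of the resulting moduli spaces.

Our differential $dp$ is single-valued, has no jump on $\gm$, and is normalized on cycles disjoint from $\gm$. Other choices should be related to ours by Legendre transformations and by changes of the homology basis, which we have not worked out. The existence of a dispersive deformation of \eqref{lax} is not addressed here.

\appendix
\section*{Appendix: Proof of Proposition~\ref{chart}}

We reduce the problem to finitely many equations that depend on the parameter $\tau\in C^1(\gm,\C)$.

\emph{Unknowns.} Choose two points $Q_1,Q_2\notin K\cup A\cup P$ at which $dp\ne0$, and put $Q=\{Q_1,Q_2\}$. The pointed curve $(C,P,Q)$ is stable. It therefore has a Kuranishi family $C_s$ over a ball of dimension $3g-1+N$, whose Kodaira--Spencer map to $H^1(C,T_C(-P-Q))$ is an isomorphism \cite[Ch.~XI]{ACG}. Fix local coordinates at the $P_i$ that depend holomorphically on $s$.

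Let $\mathbf w$ consist of
\begin{itemize}
\item the parameter $s$;
\item the coefficients of the principal parts of $dp$, other than the residues;
\item the coefficients of the principal parts of $\lm$;
\item the additive constants of $p$ and $\lm$.
\end{itemize}
There are $3g+1+N+2\sum n_i$ unknowns. Write $\mathbf w_0$, $p_0$, $\zeta_0$ for the initial data.

Together with the fixed residues and $A$-periods, $\mathbf w$ determines $p$ on $C_s$. The periods of $dp$ along the $\gm_j$ are constant, and $dp\ne0$ near $\gm$. So for $\mathbf w$ near $\mathbf w_0$ and small $\tau\in C^1(\gm,\C)$, there is a unique embedding $\phi:\gm\to C_s$, close to the inclusion, with
\[
p\circ\phi=p_0+\tau .
\]

The Cauchy integral of Lemma~\ref{cousin}(a) gives a function $\lm$ with jump $\zeta_0\circ\phi^{-1}$ on $\phi(\gm)$, with the chosen principal parts and additive constant, and with some constant jumps $\epsilon_\mu$ on the $A_\mu$. Pull this integral back to $\gm$ by $\phi$. It is then clear that the $\epsilon_\mu$, and the values of $\lm$ away from the contour, are holomorphic functions of $(\mathbf w,\tau)$.

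\emph{Equations.} We impose the following conditions.
\begin{itemize}
\item The jumps $\epsilon_\mu$ vanish ($g$ equations).
\item The $\kappa_{i,r}$, $p(Q_1)$ and $p(Q_2)$ keep their initial values ($\sum n_i+2$ equations).
\item We have $t_{1,0}=0$, and the $t_{i,r}$ in \eqref{flat} take prescribed values ($\sum n_i+N-1$ equations).
\item The $\alpha_\mu$, computed with $\lm_L$, and the $\beta_\mu$ take prescribed values ($2g$ equations).
\end{itemize}
The number of equations equals the number of unknowns.

\emph{The Jacobian.} Let $X$ be in the kernel of the Jacobian with respect to $\mathbf w$ at $(\mathbf w_0,0)$. Vary $\mathbf w$ in the direction $X$, keeping $\tau=0$, and form $\Phi_X$ by \eqref{Phi}. All the equations hold to first order. The computation in Lemma~\ref{tangent} then shows that $\Phi_X\in\cT$ and $\Pi(\Phi_X)=0$. Hence $\Phi_X=0$.

Take local trivializations of the family that preserve $P$ and $Q$. In each of them there is a unique holomorphic vector field $v$ with
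\[
\p_X\lm=v(\lm),\qquad \p_Xp=v(p).
\]
Near $K$ take $v=\p_Xp/dp$; this is allowed by (N2), and it serves both sides of $\gm$. Elsewhere take $v=\p_X\lm/d\lm$. These fields have no jumps on $A$. They vanish at $P$, and they vanish at $Q$ because $\p_Xp(Q_1)=\p_Xp(Q_2)=0$.

Up to sign, the differences of these fields on overlaps form the Kodaira--Spencer cocycle. This cocycle is therefore a coboundary, so $\p_Xs=0$. We may now use the product trivialization, in which $v$ is a global vector field vanishing on $P\cup Q$. By stability $v=0$. Thus $\p_X\lm=\p_Xp=0$, and so $X=0$. The Jacobian is invertible.

\emph{Conclusion.} The holomorphic implicit function theorem in Banach spaces gives a unique solution $\mathbf w(t)$ near $\mathbf w_0$, for all $t$ in a ball of $C^1(\gm,\C)\oplus\C^{2g+N-2+\sum n_i}$. Let $M$ be the intersection of this ball with $V$.

For $t\in M$, the map $\phi$ extends biholomorphically to a neighbourhood of $\gm$, and the jump of $\lm$ is a holomorphic germ. Moving the contour of integration shows that $\lm$ extends across $\phi(\gm)$ from each side. If $t$ depends holomorphically on finitely many parameters, this can be done on a locally fixed annulus. So $a$ and $\ha$ are jointly holomorphic, and we obtain a deformation.

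Condition (N1) holds by construction. Suppose the ball is small enough. Then $dp\neq0$ on the contour, the poles of $\lm$ keep their orders, and $\lm$ is nonconstant on each component. Also $d\lm\ne0$ on $A$, near $P$, and near the remaining zeros of $dp$, by continuity away from the contour. This gives (N2).

Conversely, take a configuration close to the initial one and with the same constants. Normalize $p$ by $t_{1,0}=0$, and place $Q_1,Q_2$ where $p$ takes its initial values. By the universality of the Kuranishi family we obtain a solution $(\mathbf w,t)$ of the equations near $(\mathbf w_0,0)$. Hence $\mathbf w=\mathbf w(t)$, which proves uniqueness. In a deformation, the coordinates \eqref{flat} are holomorphic functions of the parameters. So every germ of a deformation is induced from $M$. \hfill$\Box$

\end{document}
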